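\documentclass[prb,aps,amssymb,amsmath,onecolumn]{revtex4-2}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Exact thermal depletion law for the one dimensional Bose-Hubbard model with long range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Bose-Hubbard chain with hopping $J_{LR}r^{-\alpha}$ is treated rigorously at positive temperature, for any repulsion and chemical potential. Near $\alpha=2$, an asymptotically exact depletion law is derived whose only nontrivial parameter is the ground state condensate density $n_0$. At $\alpha=2$ there is no quasi-long range ordered phase: the momentum distribution is bounded at every $T>0$. If $n_0>0$, its peak grows as $\exp[(2\pi^2J_{LR}n_0+o(1))/T]$. For $\alpha<2$, the condensate survives at low temperature, and $T_c\sim2\pi^2J_{LR}n_0(2-\alpha)$ as $\alpha\to2$. For $2<\alpha<3$, the coherence length is of order $T^{-1/(\alpha-2)}$.
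\end{abstract}
\maketitle

\section{Introduction}

Chains of trapped ions \cite{feng} and of Rydberg atoms \cite{emperauger} realize bosons whose hopping decays as a power $r^{-\alpha}$ of the distance. Such a chain can have continuous symmetry breaking (CSB) in its ground state when $\alpha<3$ \cite{laflorencie,maghrebi,gupta}. The question addressed here is what temperature does to that order.

Orignac \cite{orignac} studied it by bosonization and the self-consistent harmonic approximation (SCHA). He found CSB at $T>0$ for $\alpha<2$, ending in a discontinuous transition which he identified as an artifact. For $2<\alpha<3$ he found a Tomonaga-Luttinger exponent diverging as $T\to0$. At $\alpha=2$ the SCHA loses its solution at low temperature. He conjectured a phase with quasi-long range order there, and left its existence open. Behavior of this kind has also been reported for classical chains \cite{takamoto,endo}.

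For classical spins, however, Kosterlitz's renormalization group \cite{kosterlitz} predicts a finite, exponentially large susceptibility at $\alpha=2$, and $T_c\propto2-\alpha$. Spohn and Zwerger \cite{spohn} proved the finiteness, using classical correlation inequalities. For quantum spins, Bruno \cite{bruno} excluded order at $T>0$ when $\alpha\ge2$, which leaves quasi-long range order possible. Clustering theorems cover spin chains with $\alpha>2$ \cite{kimura} and bosons at high temperature \cite{tong}. Proofs of order by reflection positivity \cite{fils,parreira} do not apply to the Bose-Hubbard model with finite repulsion.

In this paper we replace the SCHA by a recursion with controlled errors, derived directly for the lattice model. It disproves the conjecture of Ref.~\cite{orignac}. It also establishes Kosterlitz's asymptotics for the quantum chain, with the classical stiffness replaced by one fixed by the exact ground state condensate. This is a rigorous instance of a renormalized classical regime \cite{chn}. The argument builds on Dyson's comparison of successive block sizes \cite{dyson}, the diamagnetism of bosons \cite{simon}, the Lee-Yang theorem \cite{suzuki,liebsokal} with its consequences for moments \cite{newman}, and complex gauge rotations \cite{mcbryan,messager,koma}.

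Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:ineq} collects exact inequalities. The recursion is derived and integrated in Sec.~\ref{sec:rg}. Section~\ref{sec:decay} treats distances beyond the coherence length.

\section{Model and results}\label{sec:model}

On a ring of $L$ sites, with $|x-y|$ the distance along the ring, let
\begin{equation}
H=-\sum_{x\ne y}t_{xy}b_x^\dagger b_y+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x\Big].
\end{equation}
Here $t_{xy}=t(|x-y|)$, with $t(1)=J$ and $t(r)=J_{LR}r^{-\alpha}$ for $r\ge2$. The parameters $J,J_{LR},U>0$ and $\mu$ are arbitrary and fixed, and $1<\alpha<3$. We write $\beta=1/T$, $Z[H]=\Tr e^{-\beta H}$ and $F[H]=-T\ln Z[H]$.

Let $G(r)=\langle b_0^\dagger b_r\rangle\ge0$ be any limit of the thermal correlation function as $L\to\infty$. This limit is always taken first. The peak of the momentum distribution is $\chi=\sum_rG(r)$, and we use it as the measure of the coherence length. A block $I$ is an interval whose length $\ell$ is a power of two. We set
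\begin{equation}
M_I=\frac1\ell\sum_{x\in I}b_x,\qquad g(\ell)=\langle M_I^\dagger M_I\rangle=\frac1{\ell^2}\sum_{x,y\in I}G(x-y).
\end{equation}
The condensate density is $n_c(T)=g(\infty)$.

By a ground state we mean a translation invariant state of minimal energy per site. All of them have the same condensate density $n_0$ (Sec.~\ref{sec:n0}). Bosonization predicts $n_0>0$ whenever $\alpha+1/(2K)<3$, with $K$ the Tomonaga-Luttinger exponent \cite{maghrebi,orignac}. Appendix~\ref{app:pos} verifies that $n_0>0$ at weak repulsion. In limits $\alpha\to2$, $n_0$ denotes the value at $\alpha=2$.

We prove the following statements.

\medskip\noindent\textbf{(A) Depletion law.} As $\alpha\to2$, $T\to0$ and $\ell\to\infty$ in any manner, with $\ell=\infty$ allowed,
\begin{equation}\label{eq:law}
g(\ell)=\max\{n_0-\Phi(\ell),0\}+o(1),\qquad
\Phi(\ell)=\frac{T}{2\pi^2J_{LR}}\int_1^\ell r^{\alpha-3}\,dr .
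\end{equation}

\noindent\textbf{(B) Inverse square hopping.} For $\alpha=2$, every $T>0$ and every $\gamma<1$, one has $G(r)\le C(T,\gamma)|r|^{-2\gamma}$. In particular $\chi<\infty$. If $n_0>0$,
\begin{equation}\label{eq:chi}
\lim_{T\to0}T\ln\chi=2\pi^2J_{LR}\,n_0 .
\end{equation}

\noindent\textbf{(C) Slower decay.} For $1<\alpha<2$, $n_c(T)\to n_0$ as $T\to0$. Let $T_c^-$ be the largest temperature below which $n_c>0$ throughout, and $T_c^+$ the smallest above which $n_c=0$ throughout. If $n_0>0$ at $\alpha=2$,
\begin{equation}\label{eq:tc}
\lim_{\alpha\uparrow2}\frac{T_c^\pm}{2-\alpha}=2\pi^2J_{LR}\,n_0 .
\end{equation}

\noindent\textbf{(D) Faster decay.} For $2<\alpha<3$ and $n_0>0$, the product $\chi\,T^{1/(\alpha-2)}$ stays between two positive constants as $T\to0$.

\medskip
From now on $J_{LR}=1$. The letters $C,c$ denote positive constants independent of $L$, of the block size and of $T\le1$, and locally uniform in $\alpha$.

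\section{Exact inequalities}\label{sec:ineq}

\subsection{Density and currents}

Consider any nonnegative symmetric hopping with bounded row sums, and bounded chemical potentials $\mu_x$. Replacing site $x$ of the Gibbs state by the vacuum cannot lower the free energy. By subadditivity it lowers the entropy by at most that of site $x$, which is at most $1+\langle n_x\rangle$. Hence
\[
\frac U2\big(\langle n_x\rangle^2-\langle n_x\rangle\big)\le\mu_x\langle n_x\rangle+\sum_yt_{xy}\langle n_x+n_y\rangle+T(1+\langle n_x\rangle).
\]
At a site of maximal density this gives $\langle n_x\rangle\le C(1+T)$ for all $T$. We write $\bar n$ for the bound when $T\le1$ and $|\mu_x-\mu|\le7$.

The Dyson expansion in the occupation basis expresses $Z$ as a power series in the $t_{xy}$ with nonnegative coefficients. Thus
\begin{equation}\label{eq:dia}
|t'_{xy}|\le t_{xy}\ \text{for all }x,y\quad\Longrightarrow\quad|Z(t')|\le Z(t).
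\end{equation}
For real antisymmetric $a_{xy}$, define
\[
\mathcal J_a=i\sum_{x,y}t_{xy}a_{xy}b_x^\dagger b_y,\qquad D(a)=\sum_{x,y}t_{xy}a_{xy}^2G(x-y),
\]
and let $(A,A)=\beta^{-1}\int_0^\beta\langle e^{sH}Ae^{-sH}A\rangle ds$. Expand (\ref{eq:dia}) with $t'=te^{i\lambda a}$ to second order in $\lambda$. This shows that the quadratic form $D(a)-\beta(\mathcal J_a,\mathcal J_a)$ is nonnegative. By gauge invariance it vanishes on gradients $(\nabla f)_{xy}=f_x-f_y$, so it takes the same value at $a$ and at $a-\nabla f$. Therefore
\begin{equation}\label{eq:current}
D(a)-D(a-\nabla f)\le\beta(\mathcal J_a,\mathcal J_a)\le D(a).
\end{equation}

\subsection{Lee-Yang property and moments}

Let $A=\sum_xa_xb_x$ with $a_x\ge0$. Appendix~\ref{app:ly} shows, for any nonnegative symmetric hopping and any $\mu_x$, that both
\begin{equation}\label{eq:ly}
\frac{\Tr e^{-\beta H+\xi(A+A^\dagger)}}{Z[H]}\quad\text{and}\quad\langle e^{\xi A^\dagger}e^{\xi A}\rangle
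\quad\text{have the form}\quad\prod_n\Big(1+\frac{\xi^2}{\lambda_n}\Big),\quad\lambda_n>0 .
\end{equation}
For $A=M_I$, the coefficient of $\xi^{2n}$ in the second function is $\langle M_I^{\dagger n}M_I^n\rangle/n!^2$. In the product it is at most $(\sum_m\lambda_m^{-1})^n/n!$. So
\begin{equation}\label{eq:mom}
\langle M_I^{\dagger n}M_I^n\rangle\le n!\,g(\ell)^n .
\end{equation}
The case $\ell=1$ bounds all moments of $n_x$. By H\"older's inequality, every monomial of fixed degree in the $b_x,b_x^\dagger$ then has a bounded expectation. We use this below without further comment.

Let $\E$ be the average over $\psi\in\mathbb C^L$ with the coherent state (Husimi) distribution of the Gibbs state. Let $z_I$ be the mean of $\psi$ over $I$. Moments of $z_I$ are antinormally ordered moments of $M_I$. Since $[M_I,M_I^\dagger]=1/\ell$, other orderings differ by $O(1/\ell)$. For $\ell=2^j$ set
\[
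m_j=\E|z_I|,\qquad g_j=\E|z_I|^2=g(\ell)+1/\ell .
\]
Both sequences are nonincreasing, by convexity. Equation~(\ref{eq:mom}) gives $\E|z_I|^4\le2g_j^2$, and H\"older's inequality then gives
\begin{equation}\label{eq:mg}
m_j^2\le g_j\le2m_j^2 .
\end{equation}

\subsection{Rigidity of the modulus}

Take $\nu$ disjoint blocks of length $\ell$, with $\ell^{-\alpha}\le J$, and put $s=\ell^{2-\alpha}$. For complex $\zeta$ define
\[
H_\zeta=H+s\sum_I(M_I-\zeta)^\dagger(M_I-\zeta),\qquad\mathcal U(|\zeta|^2)=F[H_\zeta]-F[H]\ge0 .
\]
We claim that there is $y_*\in[0,64\bar n]$ such that
\begin{equation}\label{eq:rigid}
\mathcal U(y)\ge c\,\nu s\,\Delta(y),\qquad\Delta(y)=\min\{(y-y_*)^2,|y-y_*|\}.
\end{equation}

The hopping of $H_{\zeta=0}$ is still nonnegative, so (\ref{eq:ly}) applies to it. It gives $\mathcal U'(y)=\nu s[1-\varphi(y)]$, where $\varphi$ is a positive multiple of a sum of terms $1/(y+\lambda)$ with $\lambda>0$. Thus $\varphi$ is decreasing and convex.

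The Peierls-Bogoliubov inequality gives $\mathcal U(0)\le\nu s\bar n$. Next, $(M_I-\zeta)^\dagger(M_I-\zeta)\ge\frac78|\zeta|^2-\frac7\ell\sum_{x\in I}n_x$. The last term shifts the chemical potential by $7s/\ell\le7$. The same inequality, applied in the shifted model, gives $\mathcal U(y)\ge\nu s(\frac78y-7\bar n)$. The mean of $\varphi$ over $[0,y_1]$, with $y_1=64\bar n$, is therefore at most $1/4$. So $\varphi(y_1)\le1/4$.

Where $\varphi\ge1/2$, convexity now implies $-\varphi'\ge1/(4y_1)$. Elsewhere $1-\varphi\ge1/2$. Integrating from the minimizer $y_*$ of $\mathcal U$ proves (\ref{eq:rigid}).

\subsection{The ground state condensate}\label{sec:n0}

Let $\omega$ be an ergodic ground state and $\zeta=\omega(b_0)$, so that $g_\omega(\ell)\to|\zeta|^2$. Cover the ring with $\nu=L/\ell$ blocks and take $T=1/L$. Then $F[H]/L$ tends to the ground state energy per site. Using the restriction of $\omega$ as a trial state for $H_\zeta$ in (\ref{eq:rigid}) gives
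\[
c\,\Delta(|\zeta|^2)\le g_\omega(\ell)-|\zeta|^2+o(1)\qquad(L\to\infty).
\]
The number $y_*$ does not depend on $\omega$. Letting $\ell\to\infty$ shows that $|\zeta|^2$ has one value $n_0$ for all ergodic ground states. By ergodic decomposition, $g_\omega(\ell)\to n_0$ for every ground state.

The entropy per site and the moments are bounded. Hence every limit point of Gibbs states as $T\to0$ and $\alpha\to\alpha_*$ is a ground state for the exponent $\alpha_*$.

\section{Renormalization group recursion}\label{sec:rg}

Fix $\alpha_*\in(1,3)$ and let $\kappa=\min(1,3-\alpha_*)/4$. The hopping energy between neighboring blocks of length $\ell=2^j$ is of order $E=\ell^{2-\alpha}$. Define the running temperature and the small parameter
\[
T_j=T\,2^{(\alpha-2)j},\qquad\tau_j=T_j+2^{-\kappa j/10}.
\]
The second term accounts for quantum fluctuations. Also let
\begin{equation}\label{eq:c}
c_\alpha=\int_{-\infty}^\infty\frac{dq}{2\pi}\frac{16\sin^4(q/2)}{q^2\,\varepsilon(q)},\qquad
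\varepsilon(q)=\int_{-\infty}^\infty\frac{1-\cos qr}{|r|^\alpha}\,dr .
\end{equation}
At $\alpha=2$, $\varepsilon(q)=\pi|q|$. Since $\int_0^\infty x^{-3}\sin^4x\,dx=\ln2$, we get $c_2=4\ln2/\pi^2$.

\medskip\noindent\textbf{Recursion.} For every $\eta>0$ there is $\tau_0>0$ with the following property. If $|\alpha-\alpha_*|\le\tau_0$, $T\le1$, $\tau_j\le\tau_0$ and $m_j\ge\eta$, then
\begin{equation}\label{eq:rec}
\Big|m_j^2-m_{j+1}^2-\frac{c_{\alpha_*}}8T_j\Big|\le\eta\tau_j,\qquad g_j-m_j^2\le\eta .
\end{equation}
In the next two subsections $m=m_j$ and $\tau=\tau_j$.

\subsection{Fluctuations are small}\label{sec:small}

Divide a window of length $\Lambda\ell$ into blocks $I_i$ of length $\ell'=\ell/N$, with variables $z_i$ and operators $M_i$. The numbers $\Lambda,N$ are fixed. Constants in this subsection may depend on them and on $\eta$.

Consider real polynomials $\Psi$ of degree at most one in $z$ and at most one in $\bar z$, with coefficients bounded by $1/\tau$. Call $\Psi$ admissible if the corresponding normally ordered operator $\hat\Psi$ obeys $Z[H-E\hat\Psi]\le Z[H]$. Appendix~\ref{app:prob} proves that, for small $\tau$ and any family of at most $\tau^{-3}$ admissible polynomials,
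\begin{equation}\label{eq:prob}
\mathbb P\big(\max\Psi(z)>\tau^{4/5}\big)\le\tau^4 .
\end{equation}

We use two families. The first is
\[
\Psi=c\,\mathrm{Re}\big[(e^{i\phi}-1)\bar z_iz_{i'}\big],\qquad i\ne i'.
\]
It changes the hopping between $I_i$ and $I_{i'}$ from $t$ to $t+t_0(e^{i\phi}-1)$, where $0\le t_0\le t$ if $c$ is small. It is admissible by (\ref{eq:dia}). The second is
\[
\Psi=N^{\alpha-2}\big[c\,\Delta(|\zeta|^2)-|z_i-\zeta|^2\big],
\]
which is admissible by (\ref{eq:rigid}) with one block of length $\ell'$. By translation invariance $y_*$ does not depend on $i$.

Let $\phi$ and $\zeta$ run over grids of spacing $\tau$, with $|\zeta|\le\tau^{-1/10}$. By the moment bounds, all $|z_i|\le\tau^{-1/10}$ except with probability $C\tau^4$. Choose the grid points nearest to $-\arg(\bar z_iz_{i'})$ and to $z_i$. Outside an event of probability $C\tau^4$, we obtain
\begin{equation}\label{eq:angrad}
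|z_iz_{i'}|-\mathrm{Re}\,\bar z_iz_{i'}\le C\tau^{4/5},\qquad\big||z_i|^2-y_*\big|\le C\tau^{2/5}.
\end{equation}
The exceptional event contributes $O(\tau^2)$ to the average of any polynomially bounded function, by the Cauchy-Schwarz inequality.

Since $m\ge\eta$, it follows that $y_*\ge\eta^2/2$. Then (\ref{eq:angrad}) gives $|z_i-z_{i'}|\le C\tau^{2/5}$ and $m=\sqrt{y_*}+O(\tau^{2/5})$. Outside the exceptional event there is thus a random angle $\theta$ with
\begin{equation}\label{eq:lin}
z_i=e^{i\theta}(m+v_i),\qquad|v_i|\le C\tau^{2/5}.
\end{equation}
This proves the second inequality in (\ref{eq:rec}).

\subsection{One step}

Let $I=[0,\ell)$ and $I'=[\ell,2\ell)$. Let $v$ be the mean of $\mathrm{Im}\,v_i$ over $I$ minus its mean over $I'$. Expanding the moduli with (\ref{eq:lin}),
\begin{equation}\label{eq:drop}
\frac{|z_I|+|z_{I'}|}2-\Big|\frac{z_I+z_{I'}}2\Big|=\frac{v^2}{8m}+O(\tau^{6/5}).
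\end{equation}
The average of the left side is $m_j-m_{j+1}$. To find the average of $v^2$, we express $v$ as a current and apply (\ref{eq:current}).

A step flow is a compactly supported antisymmetric function $k(x,y)$ on $\mathbb R^2$ which is constant on products of dyadic intervals of some common length. Its divergence is $\int k(x,y)dy$. Put
\[
\bar a(x,y)=k(x,y)|x-y|^\alpha,\qquad\|\bar a\|^2=\frac12\iint\frac{\bar a(x,y)^2}{|x-y|^\alpha}\,dx\,dy .
\]
Given $\eta'>0$, Appendix~\ref{app:flow} provides a step flow with divergence $1_{[0,1)}-1_{[1,2)}$ and a function $f\in C_c^\infty(\mathbb R)$ such that
\begin{equation}\label{eq:flow}
\|\bar a-\nabla f\|^2<\eta',\qquad\big|\|\bar a\|^2-c_{\alpha_*}\big|<\eta'
\end{equation}
at $\alpha=\alpha_*$. By continuity this also holds for nearby $\alpha$. Choose the window to contain the support of $k(x/\ell,y/\ell)$, and $N$ so large that this function has a constant value $k_{ii'}$ on $I_i\times I_{i'}$.

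Define $a$ on the lattice by $t_{xy}a_{xy}=\ell^{-\alpha}k(x/\ell,y/\ell)$. Then
\[
A=\mathcal J_a/E=iN^{-2}\sum_{i,i'}k_{ii'}M_i^\dagger M_{i'} .
\]
Replace $M_i$ by $z_i$ and insert (\ref{eq:lin}). Antisymmetry and the value of the divergence give $A(z)=2mv+O(\tau^{4/5})$. Comparison with (\ref{eq:drop}) yields
\begin{equation}\label{eq:step}
m_j-m_{j+1}=\frac{\langle A^2\rangle}{32m^3}+O(\tau^{6/5}).
\end{equation}

The spectral representation, with $x\coth x\le1+|x|$ and the Cauchy-Schwarz inequality, gives the standard bound (cf.\ Ref.~\cite{dls})
\[
0\le\langle A^2\rangle-(A,A)\le\tfrac12\big[\beta(A,A)\,\langle[A,[H,A]]\rangle\big]^{1/2}.
\]
Each commutation with $A$ brings a factor $1/\ell$, and the terms of $H$ meeting the window have total weight $O(\ell)$. The double commutator is therefore $O(1/\ell)$. By (\ref{eq:current}), $\beta(A,A)\le C/E$. The right side is thus $O(\ell^{-(3-\alpha)/2})=o(\tau)$.

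It remains to evaluate (\ref{eq:current}) with $f_x=f(x/\ell)$. Use $G\le\bar n$ and pass from Riemann sums to integrals:
\[
D(a-\nabla f)/E\le2\bar n\|\bar a-\nabla f\|^2+o(1).
\]
The integral converges at short distance because $\alpha<3$, and at long distance because $\alpha>1$. The nearest neighbor bonds contribute $o(1)$.

For $D(a)$, note that the mean of $G\ge0$ over $I_i\times I_{i'}$ is $m^2+o(1)$, by (\ref{eq:lin}). Apart from nearest neighbors, the weight $t_{xy}a_{xy}^2$ equals $\ell^{-\alpha}k_{ii'}^2|x/\ell-y/\ell|^\alpha$. Its oscillation on $I_i\times I_{i'}$ is $O(\ell^{-\alpha}/N)$. Taking $N$ large enough at the outset, we get $D(a)/E=2m^2\|\bar a\|^2+O(\eta')+o(1)$. Altogether,
\[
\langle A^2\rangle=2m^2c_{\alpha_*}T_j+[O(\eta')+o(1)]\,\tau,
\]
where the constant in $O(\eta')$ depends only on $\bar n$. Insert this in (\ref{eq:step}) and multiply by $m_j+m_{j+1}=2m+O(\tau)$. Choosing first $\eta'$ and then $\tau_0$ small proves (\ref{eq:rec}).

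\subsection{Integration of the recursion}\label{sec:int}

Take a sequence with $T\to0$ and $\alpha\to\alpha_*$. Passing to a subsequence, we may assume that the Gibbs states converge to a ground state. Given $\eta$, Sec.~\ref{sec:n0} lets us fix $j_0$ with $2^{-\kappa j_0/10}<\tau_0/2$ and, eventually along the sequence, $|g_{j_0}-n_0|<\eta$. Summing (\ref{eq:rec}) gives
\begin{equation}\label{eq:sum}
g_j=n_0-\Big[\frac{c_{\alpha_*}}8+O(\eta)\Big]\sum_{i<j}T_i+O(\eta)
\end{equation}
as long as $T_j\le\tau_0/2$, up to the first $j\ge j_0$ with $m_j<\eta$. From that index on, $g_j\le2\eta^2$ by (\ref{eq:mg}) and monotonicity.

For $\alpha_*=2$ we have $\frac18c_2\sum_{i<j}T_i=[1+o(1)]\Phi(2^j)$. Moreover $T_j=T+2\pi^2(\alpha-2)\Phi(2^j)$, which tends to zero uniformly while $\Phi\le n_0+1$. Since $g_j\ge0$, Eq.~(\ref{eq:sum}) forces $m_j<\eta$ before $\Phi$ leaves that range. The restriction on $T_j$ is therefore met, and letting $\eta\to0$ proves (A).

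Three consequences follow.
\begin{itemize}
\item At $\alpha=2$, use $\chi\ge\ell g(\ell)$ with $\Phi(\ell)$ slightly below $n_0$. This gives the lower bound in (\ref{eq:chi}).
\item For fixed $\alpha<2$, $\sum_iT_i=O(T)$, so $n_c(T)\to n_0$. Statement (A) with $\Phi(\infty)=T/[2\pi^2(2-\alpha)]$ gives the lower bound on $T_c^-$ in (\ref{eq:tc}).
\item For fixed $\alpha>2$ and $n_0>0$, Eq.~(\ref{eq:sum}) gives $g_j\ge n_0/2$ while $T_j\le c$. Hence $\chi\ge c\,T^{-1/(\alpha-2)}$.
\end{itemize}

\section{Decay beyond the coherence length}\label{sec:decay}

The recursion shows that $g_j$ becomes small. We now show that this forces fast decay. Define the running couplings
\[
u_j=\beta\,2^{(2-\alpha)j}g_j,\qquad w_j=\sum_{i\le j}2^{i-j}u_i .
\]
We also write $u(2^j)=u_j$. The first two subsections hold for all $T>0$, with constants independent of $T$.

\subsection{Complex gauge rotation}

Equation~(\ref{eq:mom}) implies, for $\ell=2^j$ and $0\le\lambda g_j\le1/4$,
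\[
\langle e^{\lambda M_I^\dagger M_I}\rangle=\sum_n\frac{[\ell(e^{\lambda/\ell}-1)]^n}{n!}\langle M_I^{\dagger n}M_I^n\rangle\le\sum_n(2\lambda g_j)^n\le2 .
\]
Let $V=\sum_Ic_IM_I^\dagger M_I$, with $c_I\ge0$ and blocks of any sizes $2^{j(I)}$. Call $\beta\sum_Ic_Ig_{j(I)}$ its cost. Apply the convexity of $\ln Z$, with weights proportional to $c_Ig_{j(I)}$, and then the Golden-Thompson inequality. The result is
\begin{equation}\label{eq:cost}
Z[H-V]\le2Z[H]\quad\text{if the cost of $V$ is at most }1/4 .
\end{equation}

Let $R=2^{i+n}$ with $n\ge1$, and take two sites $x_0,y_0$ at distance at least $4R$. Put
\[
p(x)=\max\{2^i,\operatorname{dist}(x,\{x_0,y_0\})\},\qquad f_x=\pm\gamma\max\{\ln[R/p(x)],0\},
\]
with the plus sign near $x_0$ and the minus sign near $y_0$. Here $0<\gamma\le\gamma_0<\min(1,\alpha-1)$, and constants may depend on $\gamma_0$. Let $I\ni x_0$ and $I'\ni y_0$ be blocks of length $2^j\le2^i$. We claim that
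\begin{equation}\label{eq:ms}
\gamma^2\sum_{k=i}^{i+n}w_k\le c_1\quad\Longrightarrow\quad\langle M_I^\dagger M_{I'}\rangle\le16\,g_j\,4^{-\gamma n}.
\end{equation}

To prove it, set $\lambda=T/(8g_j)$ and $H'=H-\lambda4^{\gamma n}M_I^\dagger M_{I'}$. All terms of the Dyson expansion are nonnegative, so
\[
Z[H']\ge\beta\lambda4^{\gamma n}\langle M_I^\dagger M_{I'}\rangle Z[H].
\]
Conjugation by $\exp(-\sum_xf_xn_x)$ removes the factor $4^{\gamma n}$ from $H'$. In each particle number sector, $|\Tr e^X|\le\Tr e^{(X+X^\dagger)/2}$. We also have
\begin{equation}\label{eq:cs}
M_I^\dagger M_{I'}+M_{I'}^\dagger M_I\le M_I^\dagger M_I+M_{I'}^\dagger M_{I'} .
\end{equation}
Together these give $Z[H']\le Z[H-V_0-V_f]$, where
\[
V_0=\frac\lambda2(M_I^\dagger M_I+M_{I'}^\dagger M_{I'}),\qquad V_f=\sum_{x,y}t_{xy}[\cosh(f_x-f_y)-1]b_x^\dagger b_y .
\]
The cost of $V_0$ is $1/8$. Raising the coefficients of $V_f$ to constants on pairs of blocks increases $Z$, and so does a subsequent use of (\ref{eq:cs}). By (\ref{eq:cost}), it suffices to do this at cost at most $1/8$.

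Group the bonds by powers of two $q,s$, with $q\le p(x)<2q$, $p(x)\le p(y)$ and $s\le|x-y|<2s$. Only $2^i\le q<R$ contributes, and each $q$ involves $O(q)$ sites $x$. Whatever the signs of $f_x$ and $f_y$,
\[
|f_x-f_y|\le\gamma\ln\Big(1+\frac{|x-y|}{p(x)}\Big)+\gamma\ln\Big(1+\frac{|x-y|}{p(y)}\Big).
\]
The coefficient of the bond in $V_f$ is therefore at most
\[
C\gamma^2s^{-\alpha}\ln^2(1+s/q)\,(1+s/q)^{\gamma_0}\,[1+s/p(y)]^{\gamma_0}.
\]
For $s\le q$, cover the group by $O(q/s)$ pairs of blocks of length $s$. The cost is at most $C\gamma^2(s/q)u(s)$.

For $s>q$, use blocks of length $q$. Since $\gamma_0<1$, the last factor sums to $O(s/q)$ over the blocks containing the sites $y$. The cost is at most $C\gamma^2u(q)(s/q)^{1+\gamma_0-\alpha}\ln^2(1+s/q)$.

Since $\gamma_0<\alpha-1$, the sum over all $s$ is at most $C\gamma^2w_k$ for $q=2^k$. This proves (\ref{eq:ms}).

Taking single sites for $I$ and $I'$, we obtain in particular
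\begin{equation}\label{eq:tail}
\sum_{k\ge i}w_k\le c_1\quad\Longrightarrow\quad G(r)\le Cg_0\,(2^i/|r|)^{2\gamma_0}.
\end{equation}
When $\gamma_0>1/2$, this implies $\chi\le Cg_02^i$.

\subsection{Flow to weak coupling}

Let $\epsilon=2-\alpha\in[0,1/4]$. Since $g_j$ is nonincreasing,
\begin{equation}\label{eq:w}
w_{k+n}\le2^{-n}w_k+2^{1+\epsilon n}u_k\le3\cdot2^{\epsilon n}w_k .
\end{equation}
Choose a large constant $B$, then a larger constant $B'$. Put $n=\lceil B'(1+w_i)\rceil$ and $\gamma=B/n\le1/2$, and suppose that $3\epsilon n\le1$. By (\ref{eq:w}), the hypothesis of (\ref{eq:ms}) holds with $\gamma_0=1/2$.

Split a block of length $2^{i+2n}$ into blocks of length $2^i$. The bound (\ref{eq:ms}) applies to all pairs of them except a fraction $O(2^{-n})$. For the exceptional pairs, $\langle M_I^\dagger M_{I'}\rangle\le g_i$. Hence $g_{i+2n}\le C4^{-B}g_i$, and (\ref{eq:w}) gives
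\[
w_{i+3n}\le C4^{-B}w_i\le w_i/2 .
\]
So $w$ is halved in $O(1+w)$ steps, and stays below $6w_i$ meanwhile. The condition $3\epsilon n\le1$ persists under iteration. Summing the resulting geometric series, we find $c_0>0$ such that
\begin{equation}\label{eq:crit}
\epsilon(1+w_i)\le c_0\quad\Longrightarrow\quad\sum_{k\ge i_*}w_k\le c_1\ \text{ for some }\ i_*\le i+C(1+w_i).
\end{equation}
The constant $C$ depends on $c_1$, but $c_0$ does not.

\subsection{Upper bounds}

\emph{The case $\alpha=2$.} The hypothesis of (\ref{eq:crit}) always holds. With (\ref{eq:tail}) and any $\gamma_0<1$, this proves the decay stated in (B) at every temperature.

Now let $T\to0$, and take the first $j$ with $\Phi(2^j)\ge n_0$. Then $j\ln2=2\pi^2n_0\beta+O(1)$, and $g_j\to0$ by (A). For fixed $n$, Eq.~(\ref{eq:w}) gives
\begin{equation}\label{eq:wsmall}
w_{j+n}\le C\beta\,(2^{-n}+g_j).
\end{equation}
Equations (\ref{eq:crit}) and (\ref{eq:tail}) give $\limsup T\ln\chi\le2\pi^2n_0+C2^{-n}$. As $n$ is arbitrary, (\ref{eq:chi}) follows.

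\emph{The limit $\alpha\uparrow2$.} Write $T=2\pi^2\epsilon\vartheta$, with $\vartheta\ge\vartheta_0>n_0$. We have $w_0=\beta g_0\le C(1+\beta)$. For small $\epsilon$, the hypothesis of (\ref{eq:crit}) therefore holds at $i=0$ once $\vartheta$ exceeds some constant $\vartheta_1$.

For $\vartheta_0\le\vartheta\le\vartheta_1$, take again the first $j$ with $\Phi(2^j)=\vartheta(1-2^{-\epsilon j})\ge n_0$. Then $2^{\epsilon j}$ is bounded, so (\ref{eq:wsmall}) still holds, and $g_j\to0$ uniformly as $\epsilon\to0$. Since $\epsilon\beta$ is bounded, the hypothesis of (\ref{eq:crit}) holds at $i=j+n$ for large fixed $n$ and small $\epsilon$. In both ranges (\ref{eq:tail}) gives $n_c=0$. This completes (C).

\emph{The case $2<\alpha<3$.} Here $w_k\le C\beta2^{-(\alpha-2)k}$ directly. So (\ref{eq:tail}) applies with $2^i\le C\beta^{1/(\alpha-2)}$ and $\gamma_0=3/4$. This completes (D).

\section{Conclusion}

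Near $\alpha=2$ and at low temperature, the loss of phase coherence in the Bose-Hubbard chain is governed by the single energy $2\pi^2J_{LR}n_0$. The repulsion, the filling and the nearest neighbor hopping enter only through $n_0$.

The results can be compared with the SCHA of Ref.~\cite{orignac} in each regime.
\begin{itemize}
\item For $2<\alpha<3$, the SCHA gives a Tomonaga-Luttinger exponent $\tilde K\propto T^{-(3-\alpha)/(2\alpha-4)}$. The associated thermal length is $\tilde K^2/T\propto T^{-1/(\alpha-2)}$, and (D) shows that this power is exact.
\item At $\alpha=2$, the breakdown of the SCHA does not signal quasi-long range order. Correlations are summable at all $T>0$.
\item For $\alpha<2$, the SCHA condensate jumps at $T_c$ by a fraction $e^{1-\alpha}$ of its ground state value. According to (A) and (C), the true condensate approaches $n_0(1-T/T_c)$ as $\alpha\to2$, so any jump vanishes in that limit.
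\end{itemize}

Several questions remain open. We have not determined the order or the exponents of the transition at fixed $\alpha<2$, nor the full region where $n_0>0$. The depletion law concerns block averages of $G$ rather than its pointwise values. At $\alpha=2$ we obtain every decay exponent below $2$, whereas the classical result \cite{spohn} suggests a tail exactly proportional to $r^{-2}$.

\appendix

\section{Proof of the Lee-Yang property}\label{app:ly}

Call a polynomial stable if it does not vanish when all its variables have positive real part. The polynomial $1+czz'$ is stable for $c\ge0$. We use two known facts.
\begin{enumerate}
\item If $P$ and $Q$ are stable, then $P(\partial)Q$ is stable or zero \cite{liebsokal}.
\item For $0<q\le1$, the polynomial $\sum_nq^{n^2}\binom Nn(u/N)^n$ has only real negative zeros (Laguerre's theorem, see Ref.~\cite{polya}).
\end{enumerate}

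Split $H-T\xi(A+A^\dagger)=H_1+H_2$. Here $H_1=b^\dagger hb-T\xi(A+A^\dagger)$, with $h=\lambda-t$ and $\lambda$ so large that $h>0$. The remainder $H_2$ is diagonal and bounded below. For a time step $\delta$, the Bargmann kernel of $e^{-\delta H_1}$ is
\[
\exp\big[z\cdot e^{-\delta h}z'+\xi\,a'\cdot(z+z')+c'\xi^2\big],
\]
where $e^{-\delta h}$, $a'$ and $c'$ have nonnegative entries. The factor $e^{c'\xi^2}$ never vanishes and can be set aside.

The operator $e^{-\delta H_2}$ weights occupation $n$ at site $x$ by $q^{n^2}p_x^n$, with $q=e^{-\delta U/2}$ and $p_x>0$. Inserting it between two kernels amounts to applying $\phi_x(\partial_{z_x}\partial_{z'_x})$ at $z=z'=0$, where $\phi_x(u)=\sum_nq^{n^2}(p_xu)^n/n!$.

The Trotter approximation of the trace is thus $P(\partial)Q$ at $z=z'=0$. Here $P$ is a product of factors $\phi_x$, each evaluated at a product of two variables. The function $Q$ is a product of factors $e^{czz'}$ and $e^{c\xi z}$ with $c\ge0$.

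Replace each $e^X$ by $(1+X/N)^N$, and each $\phi_x$ by the polynomial of fact 2. Then $P$ is stable, and $Q$ is stable jointly in $z,z',\xi$. By fact 1 and Hurwitz's theorem, the value at $z=z'=0$ has no zero with $\mathrm{Re}\,\xi>0$. It is not identically zero, being positive for $\xi>0$.

All coefficients are nonnegative and increase with $N$. The Trotter approximations converge for real $\xi$ \cite{trotter} and have nonnegative Taylor coefficients. Both limits are therefore locally uniform in $\xi$, and Hurwitz's theorem excludes zeros with $\mathrm{Re}\,\xi>0$ in the limit. For $\langle e^{\xi A^\dagger}e^{\xi A}\rangle$ the argument is the same, with the sources in one kernel only.

Both functions are even by gauge symmetry, so their zeros are imaginary. Since $U>0$, they are bounded by $\exp[C_{L,T}(1+|\xi|^{4/3})]$. Hadamard's factorization in the variable $\xi^2$ gives (\ref{eq:ly}).

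\section{From free energies to probabilities}\label{app:prob}

We prove (\ref{eq:prob}) by a weak joint measurement of the block variables, in the manner of Ref.~\cite{arthurs}. Write $M_i=X_i+iY_i$, so that $[X_i,Y_i]=i/(2\ell')$, and let $\sigma=\ell^{-\kappa}\le\tau^{10}$. Let $h^2$ be the centered Gaussian density of variance $\sigma^2$. Measure the Gibbs state $\rho$ with the Kraus operators
\[
\prod_ih(Y_i-\mathrm{Im}\,z_i')\,h(X_i-\mathrm{Re}\,z_i').
\]
For large $\ell$, Gaussian integration gives three properties.
\begin{enumerate}
\item The outcome $z'$ has the law of $z$ plus independent Gaussian noise of size $O(\sigma)$. Indeed, both laws are Gaussian convolutions of the Wigner function. The variances per quadrature lie in $[\sigma^2,2\sigma^2]$ for $z'$ and equal $1/(4\ell')\le\sigma^2$ for $z$.
\item The averaged final state $\bar\rho$ is a mixture of displacements of $\rho$. These shift $b_x$ in the window by centered Gaussians of size $O(1/(\ell\sigma))$. So the entropy does not decrease, and the energy rises by at most $C/(\ell\sigma^2)\le CE\sigma$.
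\item In the final state given $z'$, the expectation of $(M_i-z'_i)^\dagger(M_i-z_i')$ is $O(\sigma^2)$ on average over $z'$.
\end{enumerate}

Let the polynomials be $\Psi_1,\dots,\Psi_K$, and put $\Psi_0=0$ and $\delta=\tau^{4/5}$. If $\max_a\Psi_a(z')\ge\delta/2$, label the outcome by a maximizing index $a$. Otherwise label it $0$. Let $p_a$ and $\rho_a$ be the probability and the final state for label $a$, and let $p=1-p_0$.

Write $\mathcal F(\rho')=\Tr\rho'H-TS(\rho')$. Admissibility and the Gibbs variational principle give
\[
E\Tr\rho_a\hat\Psi_a\le\mathcal F(\rho_a)-\mathcal F(\rho).
\]
Sum this with weights $p_a$. On the left, expand $\hat\Psi_a$ around $z'$ and use property 3. On the right, use property 2 together with
\[
S(\bar\rho)-\sum_ap_aS(\rho_a)\le-\sum_ap_a\ln p_a\le p\ln(eK/p).
\]
Since $T/E\le\tau$, the result is
\[
p\,\delta/2\le\tau\,p\ln(eK/p)+C\sigma/\tau .
\]
Either $\ln(eK/p)\ge\delta/(4\tau)$, or $p\le C\sigma/(\tau\delta)$. In both cases $p\le C\tau^8$.

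Finally, by property 1 and Markov's inequality, $\max_a|\Psi_a(z)-\Psi_a(z')|$ exceeds $\delta/2$ with probability at most $C\sigma/(\tau\delta)\le C\tau^8$. This proves (\ref{eq:prob}).

\section{The optimal flow}\label{app:flow}

Work in the Hilbert space of antisymmetric functions with the norm $\|\cdot\|$, identifying a flow $k$ with $\bar a$. Suppose that $a$ is orthogonal to all step flows of zero divergence. Test it on flows circulating through three dyadic intervals. This gives $a(x,y)+a(y,z)+a(z,x)=0$ almost everywhere, so $a$ is a gradient.

Gradients of $C_c^\infty$ functions are dense among gradients of finite norm. This is the density theorem for the homogeneous Sobolev space of order $(\alpha-1)/2\in(0,1)$ \cite{brasco}. They are also orthogonal to step flows of zero divergence. The closures of these two subspaces are therefore orthogonal complements.

Let $\bar a_0$ be the step flow with $k=1$ on $[0,1)\times[1,2)$, $k=-1$ on the transposed square, and $k=0$ elsewhere. Its divergence is $d=1_{[0,1)}-1_{[1,2)}$. Its projection $a_*$ on the gradients is a limit of gradients $\nabla f$ with $f\in C_c^\infty$. It is also a limit of step flows with divergence $d$. By Fourier transformation,
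\[
\|a_*\|^2=\sup_f\frac{\big(\int d(x)f(x)\,dx\big)^2}{\|\nabla f\|^2}=\int\frac{dq}{2\pi}\frac{|\hat d(q)|^2}{\varepsilon(q)}=c_\alpha .
\]
This proves (\ref{eq:flow}).

\section{The hypothesis $n_0>0$ at weak repulsion}\label{app:pos}

Fix $\alpha$ and $\varrho_0>0$, and take $\mu=-2\sum_{r\ge1}t(r)+U\varrho_0$ with $U\le1$. Compare a ground state of density $\varrho$ with the coherent state of density $\varrho_0$:
\[
2\sum_{r\ge1}t(r)[\varrho-G(r)]+\frac U2\langle n_x(n_x-1)\rangle-U\varrho_0\varrho\le-\frac U2\varrho_0^2 .
\]
It follows that $\varrho_0/2\le\varrho\le2\varrho_0+1$, and that $\varrho-G(r)=O(U)$ for fixed $r$. By (\ref{eq:mg}), $m_j^2\ge\varrho_0/6$ for any fixed $j$ once $U$ is small.

For two adjacent blocks,
\[
|z_I|+|z_{I'}|-|z_I+z_{I'}|\le\big[2(|z_Iz_{I'}|-\mathrm{Re}\,\bar z_Iz_{I'})\big]^{1/2}.
\]
The first inequality of (\ref{eq:angrad}) does not use (\ref{eq:rigid}). By (\ref{eq:mom}), its constants depend on $U$ and $\mu$ only through upper bounds on $U$, $|\mu|$ and the density. Letting $T\to0$ in it gives $m_j-m_{j+1}\le C2^{-\kappa j/25}$ for large $j$, uniformly in $U\le1$.

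This bound is summable. Choose first $j$ large and then $U$ small. Then $\lim_jm_j>0$, and so $n_0>0$.

\end{document}
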